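\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\newcommand{\heading}[1]{\par\vskip 0.5cm\centerline{\bf #1}\nobreak\vskip 0.4cm}
\newenvironment{statement}[1]{\par\vskip 0.2cm\noindent{\bf #1}\ \itshape}{\par}
\begin{document}
\parskip=5pt

\centerline{\bf A SHORT PROOF OF LASJAUNIAS' THEOREM}
\centerline{\bf ON PERFECT CONTINUED FRACTIONS IN $\F_q((T^{-1}))$}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} In 2008 Lasjaunias determined which continued
fractions of type $(r,l,k)$ are perfect, and he computed their partial
quotients by means of three recurrent sequences in $\F_q$. We give a short
and self-contained proof of the whole theorem. It rests on two observations.
The polynomials which generate these expansions are, up to constants, two
consecutive Gegenbauer polynomials. Moreover, one of the recursions in $\F_q$
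is the logarithmic derivative of another, so that a single induction proves
both.

\vskip 0.4cm
\noindent\emph{Keywords:} Continued fractions, Fields of power series, Finite
fields, Gegenbauer polynomials.\newline
\emph{Mathematics Subject Classification:} 11J70, 11T55.

\heading{1. Introduction}

Over a finite field, the Frobenius map makes it possible to write down the
continued fraction of many algebraic power series which are not quadratic.
The subject began with Baum and Sweet [BS] and with Mills and Robbins [MR].
To explain some of the examples in [MR], Lasjaunias introduced the expansions
of type $(r,l,k)$, and he called the most regular of them perfect. After
partial results in [L1] and [L2], he obtained in [L3, Theorem B] a necessary
and sufficient condition for an expansion to be perfect, together with
formulas for all its partial quotients. This is the theorem proved here.

The proof in [L3] starts from Proposition 4.6 of [L1], which depends in turn
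on the expansion of a certain rational function $P_k/Q_k$. It then passes
through three successive equivalences between systems of recurrences
[L3, Lemmas 5.2--5.4]. The method was adapted in [LY] to more general partial
quotients of degree one. The later papers [AL] and [L4] quote the result, and
[AL] remarks on the complexity of its proof. We know of no other proof of the
full statement.

We keep Lasjaunias' idea of carrying the defining equation from one complete
quotient to the next. What comes before and after this step is replaced.
First, the three-term recurrence of the Gegenbauer polynomials gives the
identity needed for $P_k$ and $Q_k$, and the same recurrence at $T=1$
produces the rational functions $g_i$ which appear in the theorem. Secondly,
the other functions in the theorem turn out to be $h_i=Xg_i'/g_i$. Thanks to
this, the three equivalences give way to one induction, in one direction,
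over the dual numbers. No result of the papers above is used in the proof.

Throughout, $p$ is an odd prime, $q$ is a power of $p$, and $r=p^t$ with
$t\ge1$. We write $\F(q)=\F_q((T^{-1}))$, with the absolute value
$|\alpha|=|T|^{\deg\alpha}$, where $|T|>1$. An irrational $\alpha\in\F(q)$
has an expansion $[a_1,a_2,\dots]$, with complete quotients
$\alpha_n=[a_n,a_{n+1},\dots]$; see [S]. We need two elementary rules. For
$y\in\F_q^*$ we have $y[u_1,u_2,u_3,\dots]=[yu_1,u_2/y,yu_3,\dots]$. If
$\alpha=[u_1,\dots,u_m,Z]$, where the $u_j$ are nonconstant polynomials and
$|Z|>1$, then $a_j=u_j$ for $j\le m$ and $\alpha_{m+1}=Z$.

Section 2 deals with the pair $(P_k,Q_k)$ and Section 3 defines the
expansions. The theorem is stated in Section 4 and proved in Section 5.

\heading{2. A pair of Gegenbauer polynomials}

Let $E(r)$ be the set of integers $k$ such that $2k+1=Mp^j$, with $M$ odd,
$3\le M\le p$ and $0\le j<t$. We fix $k\in E(r)$, so that $2k<r$. We use the
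notation of [L3], mostly without the index $k$. Working at first over $\Q$,
put
$$P=(T^2-1)^k,\qquad Q=\int_0^T(x^2-1)^{k-1}dx,$$
$$\theta=\theta_k=\frac{(-1)^k}{4^k}\binom{2k}{k}
=\prod_{j=1}^k\frac{1-2j}{2j},\qquad c=2k\theta,\qquad \omega=-c^{-2},$$
and define $v_1,\dots,v_{2k}$ by
$$v_1=2k-1,\qquad v_{i+1}v_i=\frac{(2k-2i-1)(2k-2i+1)}{i(2k-i)}.\eqno(1)$$

It is convenient to set $\sigma_0=1/(2k)$ and, for $1\le i\le 2k$,
$$b_i=\frac{2k+1-i}{i},\qquad
\sigma_i=\frac{v_i}{b_i-1}=\frac{iv_i}{2k-2i+1}.$$
Then $b_1\cdots b_i=\binom{2k}{i}$ and $b_{2k+1-i}=1/b_i$, while (1) says
that $b_i\sigma_i\sigma_{i-1}=1$. Hence
$\sigma_{2k}/\sigma_0=(b_1b_3\cdots b_{2k-1})^2=\theta^{-2}$, and so
$$c\sigma_0=\theta,\qquad c\sigma_{2k}=1/\theta.\eqno(2)$$
We shall study the recurrence
$$Y_i=(1-b_i)TY_{i-1}+b_iY_{i-2}\qquad(1\le i\le 2k).\eqno(3)$$
If no $Y_i$ is zero, multiplication by $\sigma_i/Y_{i-1}$ puts it in the
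equivalent form
$$z_i=-v_iT+1/z_{i-1},\qquad\text{where } z_i=\sigma_iY_i/Y_{i-1}.\eqno(4)$$
The Gegenbauer polynomials $G_i\in\Q[T]$ of parameter $1/2-k$ (see
[Sz, \S4.7]) are defined by $G_{-1}=0$ and
$$F_k=(1-2Tx+x^2)^{k-1/2}=\sum_{i\ge0}G_ix^i.$$
Their values at $T=1$ are $w_i=(-1)^i\binom{2k-1}{i}$, with
$w_{-1}=w_{2k}=0$.

\begin{statement}{Lemma 1.}
1) The $G_i$ satisfy (3), and we have $G_{2k}=\theta P$ and $G_{2k-1}=cQ$.
\newline
2) The numbers $b_i$, $\binom{2k}{i}$, $\theta$, $c$, $\sigma_i$, $v_i$ are
$p$-adic units. The polynomials $G_0,\dots,G_{2k}$ and $Q$ have $p$-integral
coefficients.
\end{statement}

\noindent Proof: 1) The recurrence is the coefficient of $x^{i-1}$ in
$$(1-2Tx+x^2)\,\partial_xF_k=(2k-1)(x-T)F_k.$$
Since $1-2Tx+x^2=(1-Tx)^2+(1-T^2)x^2$, we have
$$F_k=\sum_{j\ge0}\binom{k-1/2}{j}(1-T^2)^jx^{2j}(1-Tx)^{2k-1-2j}.$$
The terms with $j<k$ are polynomials of degree $2k-1$ in $x$, and those with
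$j>k$ are divisible by $x^{2k+2}$. Thus
$G_{2k}=\binom{k-1/2}{k}(1-T^2)^k=\theta_k(T^2-1)^k$. This computation is
valid for every integer $k\ge0$. Applying it to $k-1$ in
$\partial_TF_k=(1-2k)xF_{k-1}$, we get
$G_{2k-1}'=(1-2k)\theta_{k-1}(T^2-1)^{k-1}=cQ'$. Finally $G_{2k-1}(0)=0$,
because $F_k$ is even in $x$ when $T=0$.

2) Write $2k+1=Mp^j$ as above and let $1\le i\le2k$. The integers $i$,
$2k+1-i$ and $2k+1-2i$ have the same $p$-adic valuation. This is clear if
$p^j\nmid i$. If $i=dp^j$, it holds because $d$, $M-d$ and $|M-2d|$ lie
between $1$ and $p-1$. So $b_i$ and $b_i-1$ are units. The same follows for
$\binom{2k}{i}$, hence for $2k$, $\theta$ and $c$, and then for $\sigma_i$
and $v_i$. By (3) the $G_i$ are $p$-integral, and so is $Q=G_{2k-1}/c$. \qed

From now on all these objects are reduced modulo $p$. The next identity is
equivalent to a lemma of [L1] (see also [L4, Lemma 3.2]), which is obtained
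there from the expansion of $P/Q$ and its symmetry. We read it directly from
(3).

\begin{statement}{Lemma 2.}
Let $Z\in\F(q)$ with $|Z|>1$, and let $W=[v_1T,\dots,v_{2k}T,Z]$. Then
$$(P/W-Q)(PZ-c^2Q)=1.$$
\end{statement}

\noindent Proof: Let $(Y_i)_{-1\le i\le2k}$ be a solution of (3) in $\F(q)$.
The determinant $G_iY_{i-1}-G_{i-1}Y_i$ is multiplied by $-b_i$ at step $i$.
As $b_1\cdots b_{2k}=1$, it takes the same value at $i=0$ and at $i=2k$. This
gives the first of the equalities
$$Y_{-1}=\theta PY_{2k-1}-cQY_{2k},\qquad Y_{2k}=\theta PY_0-cQY_{-1}.$$
The second follows from the first: since $b_{2k+1-i}=1/b_i$, the reversed
sequence $(Y_{2k-1-i})$ is also a solution of (3).

The reciprocals $z_0=1/W,\ z_1,\dots,\ z_{2k}=1/Z$ of the complete quotients
of $W$ satisfy $z_i=-v_iT+1/z_{i-1}$. By (4), we may therefore take
$Y_{-1}=1$ and $Y_i=z_iY_{i-1}/\sigma_i$. In view of (2), the two equalities
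become $1/Y_{2k}=PZ/c-cQ$ and $Y_{2k}=c(P/W-Q)$. Their product is the
desired identity. \qed

Now put $L_i=\theta+w_iX$ for $-1\le i\le2k$, and define in $\F_p(X)$
$$g_i=c\sigma_i\frac{L_i}{L_{i-1}},\qquad
h_i=(-1)^i\binom{2k}{i}\frac{\theta X}{L_iL_{i-1}}\qquad(0\le i\le2k).$$
By (2) we have $g_0=\theta+X$ and $g_{2k}=1/(\theta-X)$. Also
$h_0=X/(\theta+X)$ and $h_{2k}=X/(\theta-X)$. So these are exactly the
functions $(G)$ and $(H)$ of [L3]. They satisfy
$$g_i=-cv_i+c^2/g_{i-1}\quad(i\ge1),\qquad
h_i=Xg_i'/g_i\quad(i\ge0).\eqno(5)$$
Indeed, at $T=1$ the recurrence (3) is solved by the constants and by
$(w_i)$, hence by $(L_i)$, and the first formula is (4) for this solution.
The second one holds because $w_i-w_{i-1}=(-1)^i\binom{2k}{i}$.

\heading{3. Continued fractions of type $(r,l,k)$}

Let $l\ge1$ and let
$\lambda_1,\dots,\lambda_l,\epsilon_1,\epsilon_2\in\F_q^*$. An infinite
continued fraction $\alpha\in\F(q)$ is of type $(r,l,k)$ for these data if
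$$\alpha=[\lambda_1T,\dots,\lambda_lT,\alpha_{l+1}]\qquad\text{and}\qquad
\alpha^r=\epsilon_1P\alpha_{l+1}+\epsilon_2Q.\eqno(6)$$
For each choice of the data there is exactly one such $\alpha$, and it is
algebraic of degree at most $r+1$ over $\F_q(T)$ [L1, Theorem 1]. We mention
this as background only. The proof uses nothing about $\alpha$ beyond (6).

\heading{4. Perfect continued fractions of type $(r,l,k)$}

Put $f(n)=(2k+1)n+l-2k$. Every integer $m>l$ can be written in a unique way
as $m=f(n)+i$ with $n\ge1$ and $0\le i\le2k$, and then $n<m$. Define
$i(f(n))=i(n)+1$ for $n\ge1$, and $i(m)=1$ for all other $m\ge1$. In
$\F_p[T]$, let $A_1=T$ and let $A_{j+1}$ be the polynomial part of $A_j^r/P$.
The expansion is called perfect when it has property $(I)$ below.

\begin{statement}{Theorem B (Lasjaunias [L3]).}
Let $\alpha$ be of type $(r,l,k)$, as in (6). The property
$$a_n=\lambda_nA_{i(n)}\quad\text{with }\lambda_n\in\F_q^*,
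\quad\text{for all }n\ge1\leqno(I)$$
is equivalent to the conjunction of the following two conditions.

\noindent $(II)$ For $1\le n\le l$, the element
$\delta_n=c\,[\lambda_n^r,\dots,\lambda_1^r,c/\epsilon_2]$ is defined and
nonzero.

\noindent $(III)$ One of these two cases occurs:

$(III_1)$ $\delta_l=4k^2\theta(\epsilon_1/\epsilon_2)^r$;

$(III_2)$ $\delta_l\ne4k^2\theta(\epsilon_1/\epsilon_2)^r$, and a sequence
$(\gamma_n)_{n\ge1}$ in $\F_q^*$ is well defined by
$$\left\{\begin{aligned}
&\gamma_1^r=(4k^2\theta\epsilon_1^r\delta_l^{-1}-\epsilon_2^r)\,
\theta\delta_1^{-r},\\
&\gamma_n=\gamma_{n-1}(\delta_n\delta_{n-1}\omega)^{-1}\quad(2\le n\le l),\\
&\gamma_{f(n)+i}=C_0h_i(\gamma_n^r)\quad(n\ge1,\ 0\le i\le2k),
\end{aligned}\right.\leqno(\Gamma)$$
where $C_0=\gamma_l\epsilon_1^r(\delta_1\gamma_1)^{-r}(\delta_l\omega)^{-1}$.

Suppose that these conditions hold, and put $\gamma_n=0$ for all $n$ in case
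$(III_1)$. Then the formulas
$$\delta_{f(n)+i}=\epsilon_1^{r(-1)^{n+i}}\delta_n^{r(-1)^i}g_i(\gamma_n^r)
\qquad(n\ge1,\ 0\le i\le2k)\leqno(D)$$
extend $\delta_1,\dots,\delta_l$ to a sequence in $\F_q^*$, and for $n\ge1$
and $1\le i\le2k$ we have
$$\lambda_{f(n)}=\epsilon_1^{(-1)^n}\lambda_n^r,\qquad
\lambda_{f(n)+i}=-v_i\epsilon_1^{(-1)^{n+i}}\delta_n^{(-1)^i}.\leqno(LD)$$
\end{statement}

Case $(III_2)$ is illustrated by the following example, taken from [L3]. Let
$r=3$, $q=27$ and $k=l=1$. Let $u^3+u^2-u+1=0$ and
$(\lambda_1,\epsilon_1,\epsilon_2)=(1,-u^6,u^3)$. Then $\delta_1=u^4$,
$\gamma_1=u$ and $C_0=1$. Each $h_i$ has degree one or two, so it maps
$\F_{27}\setminus\F_3$ into itself. Thus $(III_2)$ holds, and
$\alpha=[T,u^7T,u^2T,u^{11}T,-uT,\dots]$ is perfect.

\heading{5. Proof of Theorem B}

The first two lemmas are due to Lasjaunias (see [L1], in particular
Proposition 4.6). We prove them in full, the second one by his method. Recall
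that $c$, $\theta$ and the $v_i$ lie in $\F_p$, so they are equal to their
$r$-th powers.

\begin{statement}{Lemma 5.1.}
For $j\ge1$ we have $A_j^r=A_{j+1}P-cA_j(1)Q$ and
$A_{j+1}(1)=\theta A_j(1)$.
\end{statement}

\noindent Proof: Over $\Q$, the polynomial $1+cQ$ vanishes at $1$, since
$cQ(1)=w_{2k-1}=-1$, and its derivative is $c(T^2-1)^{k-1}$. So it is
divisible by the monic polynomial $(T-1)^k$, and this remains true modulo
$p$. Assume that $A_j$ is odd, as $A_1$ is. The polynomial
$$A_j^r+cA_j(1)Q=(A_j-A_j(1))^r+A_j(1)(1+cQ)$$
is odd and divisible by $(T-1)^k$, hence divisible by $P$. As
$\deg Q<\deg P$, the quotient is $A_{j+1}$, which is thus odd again. This
proves the first formula. Differentiating it and dividing by $(T^2-1)^{k-1}$,
we get $(T^2-1)A_{j+1}'+2kTA_{j+1}=cA_j(1)$. Now put $T=1$. \qed

Let $\alpha$ be any expansion of type $(r,l,k)$. We define the $\delta_n$
directly from its partial quotients, by
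$$\delta_0=c^2/\epsilon_2,\qquad
\delta_n=c\,a_n(1)^r+c^2/\delta_{n-1},\eqno(7)$$
and we stop at the first index $N$ such that $\delta_N=0$. If there is none,
we put $N=f(N)=\infty$. For $n\le l$ we have $a_n(1)=\lambda_n$, so (7)
computes the elements in $(II)$, and $(II)$ means that $N>l$. We write
$$e_n=\epsilon_1^{(-1)^n},\qquad \mu_n=e_n\delta_n.$$

\begin{statement}{Lemma 5.2.}
For $m\le f(N)$ we have $a_m=\lambda_mA_{i(m)}$, where $\lambda_m\in\F_q^*$
is given by $(LD)$ if $m>l$. Property $(I)$ holds if and only if $N=\infty$.
\end{statement}

\noindent Proof: Let $1\le n\le N$. Assume that the first assertion holds for
$m<f(n)$, and that
$$\alpha_n^r=P\alpha_{f(n)}/e_n+c^2Q/\delta_{n-1}.\eqno(8)$$
For $n=1$ this is (6). Since $n<f(n)$, Lemma 5.1 gives
$a_n^r=\lambda_n^rA_{i(n)+1}P-c\,a_n(1)^rQ$. Substituting
$\alpha_n^r=a_n^r+\alpha_{n+1}^{-r}$ in (8), we obtain
$$\alpha_{f(n)}=e_n\lambda_n^rA_{i(n)+1}
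+e_n(\alpha_{n+1}^{-r}-\delta_nQ)/P.$$
The last term has absolute value less than $1$. So
$a_{f(n)}=e_n\lambda_n^rA_{i(n)+1}$, as required, and
$$P/\alpha_{f(n)+1}=e_n(\alpha_{n+1}^{-r}-\delta_nQ).\eqno(9)$$

If $n=N$, then (9) gives $\deg a_{f(n)+1}\ge2k+r>1$. As $i(f(n)+1)=1$,
property $(I)$ fails.

If $n<N$, define $Z$ by $PZ-c^2Q=-\delta_n\alpha_{n+1}^r$. Then
$|Z|\ge|T|^{r-2k}>1$. With $W$ as in Lemma 2, the right side of (9) equals
$-\mu_nP/W$. Hence
$$\alpha_{f(n)+1}=-W/\mu_n
=[-v_1\mu_n^{-1}T,\,-v_2\mu_nT,\,\dots,\,-v_{2k}\mu_nT,\,-Z/\mu_n].$$
This proves the first assertion for $m<f(n+1)$. It also shows that
$Z=-\mu_n\alpha_{f(n+1)}$, which turns the definition of $Z$ into (8) for
$n+1$. The lemma follows by induction. \qed

It remains to solve (7). Suppose that $N>l$. We define $\gamma_n\in\F_q$ for
$0\le n<N$ by
$$\gamma_0^r=\theta-\mu_0^r/\delta_l,\qquad
\delta_n\gamma_n=-c^2\gamma_{n-1}/\delta_{n-1}.\eqno(10)$$
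(The second relation is $(\Gamma_2)$ of [L3], started one step earlier.)
Either all the $\gamma_n$ vanish, and we put $C=0$, or none does, and we put
$C=\gamma_l\mu_0^r/(\delta_l\gamma_0^r)$.

\begin{statement}{Lemma 5.3.}
Let $m=f(n)+i\le N$, with $n\ge1$ and $0\le i\le2k$. Then $g_i$ has no pole
at $\gamma_n^r$, and $\delta_m=\mu_n^{r(-1)^i}g_i(\gamma_n^r)$. If $m<N$,
then also $\gamma_m=Ch_i(\gamma_n^r)$.
\end{statement}

\noindent Proof: We run the recurrence (7) in the ring
$\F_q[\eta]/(\eta^2)$, from a perturbed initial value:
$$\Delta_0=\delta_0(1+\gamma_0\eta),\qquad
\Delta_m=c\,a_m(1)^r+c^2/\Delta_{m-1}\quad(1\le m\le N).$$
Then $\Delta_m\equiv\delta_m$ modulo $\eta$. By (10), for $m<N$ the element
$\Delta_m$ is the unit $\delta_m(1+\gamma_m\eta)$. Put
$X_n=\gamma_n^r(1+C\eta)$. A rational function $g$ with no pole at
$\gamma_n^r$ can be evaluated at $X_n$, and
$g(X_n)=g(\gamma_n^r)+C\gamma_n^rg'(\gamma_n^r)\eta$. Since $h_i=Xg_i'/g_i$,
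both formulas of the lemma are contained in the single formula
$$\Delta_{f(n)+i}=\mu_n^{r(-1)^i}g_i(X_n).\eqno(11)$$
We prove (11), and the absence of a pole, by induction on $m=f(n)+i$.

We start at $m=l=f(0)+2k$. By the choice of $\gamma_0$ and $C$,
$$\mu_0^r/\Delta_l=(\mu_0^r/\delta_l)(1-\gamma_l\eta)=\theta-X_0,$$
which is (11) for $(n,i)=(0,2k)$. Now let $l<m\le N$. Then $n<N$, and
$\Delta_{m-1}$ is a unit.

If $i\ge1$, then $g_{i-1}(X_n)$ is a unit by induction, and
$a_m(1)=-v_i\mu_n^{(-1)^i}$ by Lemma 5.2. So (5) gives
$$\Delta_m=\mu_n^{r(-1)^i}\bigl(-cv_i+c^2/g_{i-1}(X_n)\bigr)
=\mu_n^{r(-1)^i}g_i(X_n).$$

If $i=0$, then $m-1=f(n-1)+2k$, so that
$1/\Delta_{m-1}=(e_n/\delta_{n-1})^r(\theta-X_{n-1})$ by induction. Lemmas
5.1 and 5.2 give $a_m(1)=\theta e_na_n(1)^r$. Therefore, by (7) and (10),
$$\Delta_m=e_n^r\Bigl(\theta\bigl(c\,a_n(1)^r+c^2/\delta_{n-1}\bigr)^r
-c^2X_{n-1}/\delta_{n-1}^r\Bigr)=e_n^r\delta_n^r(\theta+X_n).$$
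This is $\mu_n^rg_0(X_n)$. \qed

\vskip 0.2cm
\noindent\emph{Proof of Theorem B:} Property $(I)$ means that $N=\infty$, and
$(II)$ means that $N>l$. So we may assume that $N>l$, and we must show that
$N=\infty$ if and only if $(III)$ holds. We have
$$\mu_0^r=c^2(\epsilon_1/\epsilon_2)^r,\qquad
\delta_1\gamma_1=-\epsilon_2\gamma_0,\qquad c^2=4k^2\theta^2=-1/\omega.$$
Hence $\gamma_0=0$ exactly in case $(III_1)$. If $\gamma_0\ne0$, the same
equalities show that (10) gives the first two lines of $(\Gamma)$, and that
$C=C_0$.

Suppose that $N=\infty$. Either $\gamma_0=0$, and $(III_1)$ holds, or all the
$\gamma_n$ are nonzero and satisfy $(\Gamma)$ by Lemma 5.3, and $(III_2)$
holds. In both cases Lemma 5.3 gives $(D)$ and Lemma 5.2 gives $(LD)$.

Suppose that $N$ is finite, and write $N=f(n)+i$. By Lemma 5.3 we have
$g_i(\gamma_n^r)=0$, that is $L_i(\gamma_n^r)=0$. As $L_i(0)=\theta\ne0$, we
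have $\gamma_n\ne0$, and $(III_1)$ fails. By Lemma 5.3 again, the first $N-1$
terms produced by $(\Gamma)$ are $\gamma_1,\dots,\gamma_{N-1}$. The next one
is undefined, because $h_i$ has a pole at $\gamma_n^r$. So $(III_2)$ fails as
well. \qed

\heading{References}

{\small\parindent=0pt

[AL] K. Ayadi and A. Lasjaunias, On a quartic equation and two families of
hyperquadratic continued fractions in power series fields, \emph{Moscow J.
Comb. Number Theory} 6 (2016), no.~2--3, 14--37; arXiv:1412.0388.

[BS] L. Baum and M. Sweet, Continued fractions of algebraic power series in
characteristic 2, \emph{Ann. of Math.} 103 (1976), 593--610.

[L1] A. Lasjaunias, Continued fractions for hyperquadratic power series over
a finite field, \emph{Finite Fields Appl.} 14 (2008), 329--350.

[L2] A. Lasjaunias, On Robbins' example of a continued fraction expansion for
a quartic power series over $\F_{13}$, \emph{J. Number Theory} 128 (2008),
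1109--1115.

[L3] A. Lasjaunias, Algebraic continued fractions in $\F_q((T^{-1}))$ and
recurrent sequences in $\F_q$, \emph{Acta Arith.} 133 (2008), 251--265;
arXiv:0805.4512.

[L4] A. Lasjaunias, On particular families of hyperquadratic continued
fractions in power series fields of odd characteristic, \emph{J. Integer
Seq.} 21 (2018), Article 18.8.3; arXiv:1803.01739.

[LY] A. Lasjaunias and J.-Y. Yao, Hyperquadratic continued fractions in odd
characteristic with partial quotients of degree one, \emph{J. Number Theory}
149 (2015), 259--284; arXiv:1405.2171.

[MR] W. Mills and D. Robbins, Continued fractions for certain algebraic power
series, \emph{J. Number Theory} 23 (1986), 388--404.

[S] W. Schmidt, On continued fractions and diophantine approximation in power
series fields, \emph{Acta Arith.} 95 (2000), 139--166.

[Sz] G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc.
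Colloq. Publ. 23, Providence, 1975.

}

\end{document}
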